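\documentclass[prd,aps,10pt,onecolumn,nofootinbib,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Graviton correlations for semiclassical states in loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pure, gauge-invariant states of loop quantum gravity on a cubic graph whose fluctuations reproduce the free graviton vacuum. They are obtained from a local isometry that maps the Fock space of the linearized theory into the spin-network space. Under this map every local observable has a large-spin expansion, with errors that are uniform in the size of the graph. At any sufficiently large fixed mean spin $j_0$, the states have an infinite-lattice limit and are peaked on both the intrinsic geometry and the connection. Their area-area correlations have the $1/d^2$ decay, the amplitude and the angular dependence of the graviton, up to corrections of order $1/j_0$ and of order one over the lattice distance. Higher correlation functions are controlled as well. The leading fluctuations of the scalar and vector constraints can be made arbitrarily small without changing the graviton tail.
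\end{abstract}

\maketitle

\section{Introduction}

In loop quantum gravity (LQG), a spatial geometry is a superposition of spin networks \cite{AL}. Heat kernel states \cite{Thiemann} and Livine-Speziale states \cite{LS} are superpositions concentrated near a classical geometry. Concentration alone does not identify the state that describes empty space. In perturbative quantum gravity the vacuum fluctuations of the metric at two points are correlated, with a strength $G\hbar/d^2$ at distance $d$ and a definite tensor structure. A semiclassical state of LQG should reproduce these correlations \cite{BM,squeezed,BL}.

One approach starts from linearized gravity. Gravitons were described in the loop representation of the linearized theory in \cite{ARS,Var1}, and criteria for recognizing their vacuum in the $SU(2)$ theory were proposed in \cite{Var2}. Conrady \cite{Conrady} translated the Fock vacuum into a gauge-averaged Gaussian superposition of spin networks and studied its peak. Gaussian measures and states for the non-Abelian theory were investigated in \cite{AsLe,SS}, and coherent states peaked on classical gravitational waves in \cite{DL}. To our knowledge, none of these works controls the long-distance correlations of the geometric operators of the full theory.

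A second approach builds correlations directly in the spin-network space. Examples are Ising spin networks \cite{FL1} and squeezed vacua \cite{squeezed,loop}, the latter giving a $1/d^2$ decay at small spins. The work closest to ours is that of Menezes and Yokomizo \cite{MY}. They found exponentially decaying area correlations for the standard coherent states, and obtained a $1/d^2$ decay at large spins by adding two-plaquette excitations to a Livine-Speziale state. They also asked how correlations affect the norms of powers of the Hamiltonian constraint. Their correlation function is nonnegative and suppressed by $1/j_0^2$, where $j_0$ is the background spin. We show below that it also disappears on an infinite lattice once the state is normalized.

Here we obtain the graviton correlations themselves, at fixed large spin and on an infinite lattice. For two faces with normals along the axes $a$ and $b$, separated by $r$ lattice spacings in the direction $\hat r$, our states satisfy
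\begin{equation}\label{eq:main}
\frac{\mean{\A_\ell\A_{\ell'}}-\mean{\A_\ell}\mean{\A_{\ell'}}}{\mean{\A_\ell}\mean{\A_{\ell'}}}
=\frac{8G\hbar}{3\pi d^2}\left[f_{ab}(\hat r)+O\!\left(\frac1r\right)+O\!\left(\frac1{j_0}\right)\right],
\qquad
f_{ab}=\begin{cases}\hat r_a^4,&a=b,\\ (1-\hat r_a^2)(1-\hat r_b^2)-\frac12,&a\ne b.\end{cases}
\end{equation}
Here $d=r\sqrt{\mean{\A_\ell}}$, and the errors are uniform in $r$ and $j_0$. The leading term is the prediction of linearized gravity in transverse-traceless (TT) gauge.

Equation \eqref{eq:main} follows from a more general result, a large-spin bosonization of the gauge-invariant theory in the spirit of Holstein and Primakoff \cite{HP}. The main obstacle is that a Gaussian field on a large lattice always has large fluctuations somewhere, while an intertwiner space at fixed spins has finite dimension. Projecting these fluctuations out would change the state by an amount that grows with the volume. We instead record them in nearby spins, which gives a map that is exactly isometric and exactly local.

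Section \ref{sec:lqg} fixes conventions and rewrites six-valent intertwiners in terms of rotors. Section \ref{sec:perturbed} examines the states of \cite{MY} on large lattices. Section \ref{sec:embedded} constructs the isometry and derives the correlations, and Section \ref{sec:discussion} discusses the scope of the results. The Appendix proves the properties of the isometry.

\section{Loop quantum gravity and the rotor representation}
\label{sec:lqg}

Let $\Gamma$ be the periodic cubic graph with $N^3$ nodes, $N\ge3$. The link $\ell=(n,a)$, $a=1,2,3$, runs from the node $n$ to $n+\hat a$. The gauge-invariant Hilbert space is
\begin{equation}
\K_\Gamma=\bigoplus_{\{j_\ell\}}\bigotimes_n \mathrm{Inv}_n(j),
\end{equation}
where $\mathrm{Inv}_n(j)$ is the space of intertwiners of the six spins at $n$. The area operator is $\A_\ell=a_0\sqrt{j_\ell(j_\ell+1)}$, with $a_0=8\pi G\hbar\gamma_0$ and Barbero-Immirzi parameter $\gamma_0>0$. We write $\G(O,O')=\mean{OO'}-\mean{O}\mean{O'}$ and $\vec\tau=-i\vec\sigma/2$. The background spin $j_0$ is a large integer, and
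\begin{equation}
\ve=j_0^{-1/2}.
\end{equation}
Repeated spatial indices are summed only when a sum is displayed.

\subsection{Bosonic representation}

We use the bosonic representation \cite{GL,LT,loop} in Bargmann form. A link carries a column spinor $z$ at its source and a row spinor $w$ at its target. Its states of spin $j$ are the polynomials of degree $2j$ in each spinor, and the adjoints of $z$ and $w$ are $\partial_z$ and $\partial_w$. The fluxes and the holonomy are
\begin{gather}
\vec J^{\,\rm out}=-\tfrac12(\vec\sigma z)^A\frac{\partial}{\partial z^A},\qquad
\vec J^{\,\rm in}=\tfrac12(w\vec\sigma)_A\frac{\partial}{\partial w_A},\label{eq:flux}\\
h=R+\sigma_2\bar R\sigma_2,\qquad R^A{}_B=(2j+1)^{-1/2}z^Aw_B\,(2j+1)^{-1/2},\label{eq:hol}
\end{gather}
where $\bar R$ is the matrix of adjoints of the entries of $R$. For the outgoing and incoming links along the axis $a$ at a node, define
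\begin{equation}
\vec E_a=\tfrac12(\vec J^{\,\rm in}-\vec J^{\,\rm out}),\qquad \vec K_a=\vec J^{\,\rm in}+\vec J^{\,\rm out}.
\end{equation}
The vector $\vec E_a$ is the discrete densitized triad, and the Gauss constraint is $\sum_a\vec K_a=0$.

We consider two kinds of operators attached to a box of nodes that does not wrap around the lattice:
\begin{enumerate}
\item Gauge-invariant polynomials, with coefficients independent of $j_0$, in the holonomies of the links inside the box and the normalized fluxes $\vec J/j_0$ at its nodes.
\item Functions $f(\mathcal P)$ of a Hermitian polynomial $\mathcal P$ of this kind that contains only fluxes. We require $f$ to be polynomially bounded, and smooth near the value of $\mathcal P$ at $\vec E_a=j_0\hat a$, $\vec K_a=0$.
\end{enumerate}
A \emph{local observable} is a finite sum of products of such operators, and its support $X$ is the union of the boxes. Normalized areas and volumes, scalar products of fluxes and Wilson loops are examples. We denote by $X^+$ the set of nodes within distance $3$ of $X$ in the maximum norm.

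\subsection{Rotor representation}

Fix a node and an axis. Let $j_+$ and $j_-$ be the outgoing and incoming spins, and put
\begin{equation}
S=j_++j_-+1,\qquad \Delta=j_+-j_-,\qquad \vec K^2=K(K+1).
\end{equation}
A state of the two link ends is a polynomial $f(z,w)$. Setting $z=u$ and $w=u^\dagger$ for a unit spinor $u\in S^3$ gives a function of charge $2\Delta$ under $u\to e^{i\varphi}u$. This is the wave function of a rotor with direction $\hat e=u^\dagger\vec\sigma u$, expanded in monopole harmonics \cite{WY}. The correspondence is familiar from the fuzzy sphere \cite{GKP}. We need its exact normalization.

Multiplication by a component of $u$ or $u^\dagger$ is a sum of two bounded operators that change $K$ by $+\frac12$ and $-\frac12$. The commutator $\ad=[\vec K^2,\,\cdot\,]$ multiplies these parts by $K+\frac34$ and $-K-\frac14$, where $K$ is the initial value. Functions of $\ad$ are defined accordingly.

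\begin{lemma}\label{lem:rotor}
The map $f\mapsto\sqrt{(S-K-1)!\,(S+K)!}\,f(u,u^\dagger)$ is a rotation-covariant isometry onto the functions in $L^2(S^3)$ with charge $2\Delta$ and $K\le S-1$. Under this map,
\begin{equation}\label{eq:rotor}
z\to\sqrt{S+\tfrac14+\ad}\;u,\quad
w\to\sqrt{S+\tfrac14+\ad}\;u^\dagger,\quad
\partial_z\to\sqrt{S-\tfrac14-\ad}\;u^\dagger,\quad
\partial_w\to\sqrt{S-\tfrac14-\ad}\;u,
\end{equation}
where $S$ is the initial value and the shift of $j_\pm$ by one half is understood.
\end{lemma}

\begin{proof}
The spin-$K$ component of $f$ is $(wz)^tf_K$, with $t=S-1-K$ and $f_K$ of total degree $2K$, annihilated by $\partial_z\cdot\partial_w$. The commutator $[\partial_z\cdot\partial_w,wz]$ is the total degree plus $2$. Hence
\[
\|(wz)^tf_K\|^2=t!\,\frac{(2K+t+1)!}{(2K+1)!}\,\|f_K\|^2 .
\]
By Schur's lemma, the ratio of $\|f_K\|^2$ to the squared norm on the sphere can be evaluated on $(z^0)^{K+\Delta}(w_1)^{K-\Delta}$, where it equals $(2K+1)!$. Since $wz=1$ on the sphere, the weight is $t!\,(2K+t+1)!=(S-K-1)!\,(S+K)!$. Each spin $K=|\Delta|,|\Delta|+1,\dots$ occurs once among the functions of charge $2\Delta$, which identifies the range.

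A creation operator sends $(S,K)$ to $(S+\frac12,K\pm\frac12)$. The ratios of the weights are $S+K+1$ and $S-K$, which are the two values of $S+\frac14+\ad$. The annihilation operators follow by taking adjoints.
\end{proof}

An intertwiner is thus a rotation-invariant function of three rotors $u_a$ in the range of the projector $\Pi$ onto $K_a\le S_a-1$. We introduce coordinates near the configuration $\hat e_a=\hat a$. Choose unit spinors $\zeta_a$ with $\sigma_a\zeta_a=\zeta_a$, and write
\begin{equation}\label{eq:chart}
u_a=e^{i\varphi_a}\,g\,\exp\!\big[(\hat a\times Y\hat a)\cdot\vec\tau\big]\,\zeta_a,\qquad g\in SU(2),
\end{equation}
where $Y$ is a small symmetric matrix with zero diagonal. For $a\neq b$ we have $\hat e_a\cdot\hat e_b=2Y_{ab}+O(Y^2)$, so $Y$ is a coordinate on the space of shapes. The only redundancy in \eqref{eq:chart} is $(g,\varphi_a)\sim(-g,\varphi_a+\pi)$. The measure is $\rho(Y)\,d^3Y\,dg\,d\varphi$, with normalized Haar measures and a smooth $\rho>0$. If the six spins have an integer sum, any function of $Y$ supported in the chart, multiplied by $e^{2i\Delta\cdot\varphi}$, is an invariant function with the correct charges.

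\section{Area-area correlations for perturbed coherent states}
\label{sec:perturbed}

The states of \cite{MY} have the form $\ket{\Psi_0}+\gamma\sum c_{\alpha_1\alpha_2}\ket{\Box\Box}$. The state $\ket{\Psi_0}$ has all spins equal to $j_0$, and in $\ket{\Box\Box}$ the spins on two plaquettes $\alpha_1,\alpha_2$ are changed by $\pm\frac12$. To order $\gamma^2$, the result found there is
\begin{equation}\label{eq:MY}
\G(\A_\ell,\A_{\ell'})=a_0^2\,\frac{\gamma^2}{4j_0^2}\sum_{\alpha_1\ni\ell,\ \alpha_2\ni\ell'}c_{\alpha_1\alpha_2}^2 .
\end{equation}
This coefficient does not depend on $N$. However, the squared norm of the state is $1+\gamma^2\sum c_{\alpha_1\alpha_2}^2$, so for $c\sim1/r$ the expansion requires $\gamma^2N^4\ll1$. No choice of the parameters avoids this limitation.

\begin{proposition}
For any $\gamma$ and any translation-invariant $c_{\alpha_1\alpha_2}$, the normalized state satisfies
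\begin{equation}
|\G(\A_\ell,\A_{\ell'})|\le 8a_0^2N^{-3},\qquad |\mean{\Tr h_\Box}|\le4\sqrt{8}\,N^{-3/2},
\end{equation}
where $h_\Box$ is the holonomy around a plaquette.
\end{proposition}

\begin{proof}
In every spin configuration at most eight links have $j_\ell\ne j_0$. By translation invariance, a given link does so with probability at most $8/N^3$. Its area then differs from the background by at most $a_0$, and the first bound follows from the Cauchy-Schwarz inequality. For the second, take a link $\ell$ of the plaquette. The operator $\Tr h_\Box$ has norm $2$ and no matrix elements between states with $j_\ell=j_0$.
\end{proof}

To survive the limit $N\to\infty$, correlations require a finite density of excitations. We now construct states of this kind.

\section{Embedded Fock states: Graviton correlations}
\label{sec:embedded}

\subsection{Local isometry}

Attach six oscillators $q_{ab}(n)=q_{ba}(n)$ to each node, with momenta
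\begin{equation}
p_{aa}=-i\frac{\partial}{\partial q_{aa}},\qquad p_{ab}=-\frac i2\frac{\partial}{\partial q_{ab}}\quad(a\ne b).
\end{equation}
We call these six oscillators the cell $n$. The variable $q_{aa}(n)$ belongs to the link $(n,a)$, and the three off-diagonal variables belong to the node. The Fock space $\mathcal H_F=\bigotimes_nL^2(\mathbb R^6)$ has a basis $\ket\nu$ of products of normalized Hermite functions $H_\nu$. We write $\Nn_X$ for the total occupation number of the cells in $X$.

\emph{Small fluctuations.} Let $D=\lfloor j_0^{1/4}\rfloor$. Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$, and put $\tilde H_\nu(q)=\chi(\sqrt\ve\,q)H_\nu(q)$. For a link with parity $\eta\in\{0,1\}$, and for a node whose six spins have an integer sum and lie within $j_0^{3/4}$ of $j_0$, define
\begin{align}
\tilde\phi^\eta_\nu(x)&=\ve^{1/2}\tilde H_\nu(\ve x),\qquad x\in\mathbb Z+\eta/2,\label{eq:phi}\\
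\tilde\iota_{\boldsymbol\nu}(j)&=\ve^{-3/2}\rho(Y)^{-1/2}e^{2i\Delta\cdot\varphi}\prod_{a<b}\tilde H_{\nu_{ab}}(Y_{ab}/\ve),\label{eq:iota}
\end{align}
with all occupation numbers at most $D$. The functions \eqref{eq:phi} vanish for $|x|>j_0^{3/4}$. Orthonormalize the families $\tilde\phi^\eta_\nu$ and $\Pi\tilde\iota_{\boldsymbol\nu}(j)$ with the inverse square roots of their Gram matrices, and call the results $\phi^\eta_\nu$ and $\iota_{\boldsymbol\nu}(j)$. The Appendix shows that this is possible for $j_0$ larger than an absolute constant $j_*$. The $\iota_{\boldsymbol\nu}(j)$ are $(D+1)^3$ orthonormal intertwiners.

\emph{Large fluctuations.} Call a cell regular if its six occupation numbers are at most $D$. Number the elements of $\mathbb N^6$ by positive integers $\mathsf o(\nu)$ in order of increasing sum $|\nu|$, so that $\mathsf o(\nu)\le(1+|\nu|)^6$. For each cell set
\begin{equation}
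(o_n,\bar\nu_n)=\begin{cases}(0,\nu_n),&\text{if the cell is regular},\\ (\mathsf o(\nu_n),0),&\text{otherwise}.\end{cases}
\end{equation}
Next assign an integer offset $m_\ell$ to each link. For links along the third axis, $m_{(n,3)}=o_n$. For the other links, $m_\ell$ is the sum of $o_{n}$ over the four unit cubes $n+[0,1]^3$ that contain $\ell$. The spin of the link will be centered at $j_0(1+m_\ell)$. The data $(m,\bar\nu)$ determine $\nu$ cell by cell.

At any node, the six offsets are a sum of patterns consisting of two or three unit spins. Each pattern admits a nonzero invariant polynomial, so there is also one with spins $j_0m_\ell$. Multiplication by it is injective, and therefore adding $j_0m_\ell$ to the spins does not decrease the dimension of the intertwiner space. For each six-tuple of spins that occurs with a nonzero offset, we can thus choose $(D+1)^3$ orthonormal intertwiners $\iota_{\boldsymbol\nu}(j)$. The choice is arbitrary, but is the same at all nodes.

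\emph{Parities.} Let $Z$ be the group of configurations $\eta_\ell\in\mathbb Z_2$ that are sums of plaquette boundaries. For $\eta\in Z$ and $2j_\ell\equiv\eta_\ell\pmod 2$, the spins at each node have an integer sum. We define
\begin{equation}\label{eq:V}
V_\eta\ket\nu=\sum_{\{j_\ell\}}\prod_\ell\phi^{\eta_\ell}_{\bar\nu_\ell}\big(j_\ell-j_0-j_0m_\ell\big)\,
\big|\Gamma,\{j_\ell,\iota_{\bar{\boldsymbol\nu}_n}(j)\}\big\rangle,
\qquad V=|Z|^{-1/2}\sum_{\eta\in Z}V_\eta ,
\end{equation}
where $\bar\nu_\ell$ and $\bar{\boldsymbol\nu}_n$ are the link and node entries of $\bar\nu$. The uniform sum over $Z$ is a toric-code state \cite{Kitaev}, a structure considered for spin networks in \cite{FL2}. It allows the fundamental Wilson loops to be close to $2$.

To state the properties of $V$, let $\nabla^\pm_a$ be the forward and backward differences, and let $\mu_af(n)=\frac12[f(n)+f(n+\hat a)]$. Let $\bar q_{aa}$ be the average of $q_{aa}$ over the two links along $a$ at a node, and let $\bar q_{ab}=q_{ab}$ for $a\ne b$.

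\begin{theorem}\label{thm:V}
For $j_0\ge j_*$, the map $V:\mathcal H_F\to\K_\Gamma$ is an isometry that commutes with translations. For local observables $O,O'$ with supports $X,X'$, the following hold.
\begin{enumerate}
\item Locality: $V^\dagger OV$ acts only on the cells in $X^+$, and is independent of $N$ for large $N$. If $X^+$ and $X'^+$ are disjoint, then $V^\dagger OO'V=(V^\dagger OV)(V^\dagger O'V)$.
\item Expansion: There are polynomials $O^{(t)}$ in the $q,p$ of $X^+$, independent of $j_0$, of degree at most $t$ and parity $(-1)^t$, such that for every $M$
\begin{equation}\label{eq:exp}
\Big\|OV\psi-V\sum_{t<M}\ve^tO^{(t)}\psi\Big\|\le C\ve^M\big\|(1+\Nn_{X^+})^s\psi\big\| .
\end{equation}
The constants $C,s$ do not depend on $\psi$, $j_0$, $N$ or the positions of the factors of $O$. The series of a product is the product of the series.
\item Linearization: $O^{(0)}+\ve O^{(1)}$ is obtained by expanding $O$ to first order with
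\begin{equation}\label{eq:lin}
\frac{j_{(n,a)}}{j_0}=1+\ve q_{aa},\qquad \frac{E_a^b}{j_0}=\delta_{ab}+\ve\bar q_{ab},\qquad \frac{K_a^b}{j_0}=\ve\kappa_a^b,\qquad h_{(n,a)}=1+\ve\sum_bA_a^b\tau_b ,
\end{equation}
where, for distinct $a,b,c$,
\begin{align}
\kappa_a^a&=-\nabla^-_aq_{aa},&\kappa_a^c&=\epsilon_{abc}\,p_{ab}+\tfrac12\nabla^-_cq_{cc},\label{eq:kappa}\\
A_a^a&=p_{aa},&A_a^b&=\mu_a\big(p_{ab}+\tfrac12\epsilon_{abc}\nabla^-_cq_{cc}\big)+\epsilon_{abc}\nabla^+_aq_{ac}.\label{eq:A}
\end{align}
\end{enumerate}
\end{theorem}

The proof is in the Appendix. The right side of \eqref{eq:exp} involves only the occupation numbers near the observable, which is why the expansion survives the limit $N\to\infty$.

\subsection{Decay of correlations}

Let $\psi$ be a normalized Gaussian state with zero mean, and let $\Sigma$ be its symmetrized covariance matrix for the variables $(q,p)$. We write $\|\Sigma_{XX'}\|$ for the largest absolute value of an entry that connects $X^+$ with $X'^+$.

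\begin{theorem}\label{thm:corr}
Suppose that the entries of $\Sigma$ are bounded uniformly in $N$. In the state $\Psi=V\psi$ the following hold, uniformly in $j_0\ge j_*$, in $N$ and in the positions of the observables.
\begin{enumerate}
\item All correlation functions: For local observables $O_1,\dots,O_t$,
\begin{equation}\label{eq:npoint}
\Big\langle\prod_{i=1}^t\frac{O_i-O_i^{(0)}}{\ve}\Big\rangle_\Psi=\Big\langle\prod_{i=1}^tO_i^{(1)}\Big\rangle_\psi+O(\ve),
\end{equation}
and the error is $O(\ve^2)$ for even $t$.
\item Long distances: If $X^+$ and $X'^+$ are disjoint, then
\begin{equation}\label{eq:2point}
\Big|\G(O,O')-\ve^2\mean{O^{(1)}O'^{(1)}}_\psi\Big|\le C\ve^4\,\|\Sigma_{XX'}\| .
\end{equation}
\item Infinite lattice: If the entries of $\Sigma$ converge as $N\to\infty$, then so do all expectation values of local observables at fixed $j_0$, and the estimates above hold in the limit.
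\end{enumerate}
\end{theorem}

\begin{proof}
By Wick's theorem, all moments of $\Nn_{X^+}$ are uniformly bounded. Applying \eqref{eq:exp} to the product of the $O_i-O_i^{(0)}$ gives \eqref{eq:npoint}. For even $t$, the next term of the series is odd in $(q,p)$ and has zero mean.

For item 2, let $\varrho$ be the reduced density matrix of $\psi$ on $X^+\cup X'^+$. The covariance matrices of this size that obey the uncertainty relation and have bounded entries form a compact convex set of positive definite matrices. The set contains the covariances of both $\varrho$ and $\varrho_X\otimes\varrho_{X'}$, the product of its two marginals. On this set, the Gaussian Wigner function is a smooth, and hence Lipschitz, map into Schwartz space. Passing from a Wigner function to Hermite matrix elements maps Schwartz space continuously to rapidly decreasing sequences. Therefore, for every $s$,
\begin{equation}\label{eq:rho}
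\big|\langle\nu|\varrho-\varrho_X\otimes\varrho_{X'}|\nu'\rangle\big|\le C_s\|\Sigma_{XX'}\|\,(1+|\nu|+|\nu'|)^{-s}.
\end{equation}
Two operators on $X^+$ and $X'^+$ with polynomially bounded matrix elements thus have a connected correlation of at most $C\|\Sigma_{XX'}\|$.

By Theorem \ref{thm:V}, $\G(O,O')$ is the connected correlation of $V^\dagger OV$ and $V^\dagger O'V$ in $\psi$. Moreover,
\[
V^\dagger OV=O^{(0)}+\ve O^{(1)}+\ve^2O^{(2)}+\ve^3\tilde O,
\]
where $\tilde O$ acts on $X^+$ and has polynomially bounded matrix elements, uniformly in $j_0$. The constants $O^{(0)},O'^{(0)}$ drop out of the connected correlation. The terms of order $\ve^3$ vanish by parity, and the higher terms are bounded by \eqref{eq:rho}. This proves \eqref{eq:2point}.

For item 3, the same Lipschitz property gives convergence of the local density matrices as rapidly decreasing sequences, while $V^\dagger OV$ does not depend on $N$.
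\end{proof}

The error in \eqref{eq:2point} decays with the covariance, so it cannot overwhelm a power-law tail at any distance. Equation \eqref{eq:npoint}, with error $O(\ve)$, uses only the bounds on local occupation numbers. It therefore also applies to non-Gaussian states, such as states with finitely many gravitons.

\subsection{Graviton vacuum}

We first identify \eqref{eq:lin} with linearized gravity. The lattice spacing is $L=\sqrt{a_0j_0}$, and the triad perturbation is related to the metric perturbation by $\ve q_{ab}=\frac12(\delta_{ab}\Tr\delta g-\delta g_{ab})$. In lattice units, the linearized spin connection is $\ve\omega$ with
\begin{equation}\label{eq:omega}
\omega_a^b=\sum_{d,e}\epsilon_{bde}\,\partial_d\big(\tfrac12\delta_{ea}\Tr q-q_{ea}\big).
\end{equation}
As in the continuum \cite{Conrady}, it is separated from the momentum by a quadratic phase. With $\nabla^0=\frac12(\nabla^++\nabla^-)$, define
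\begin{equation}
\Theta=\sum_n\sum_{a,b,c}\epsilon_{abc}\,q_{aa}\,\mu_a\nabla^0_cq_{ab},\qquad \pi_{ab}=e^{i\Theta}p_{ab}\,e^{-i\Theta}.
\end{equation}
Explicitly,
\[
p_{aa}=\pi_{aa}+\sum_{b,c}\epsilon_{abc}\,\mu_a\nabla^0_cq_{ab},\qquad
p_{ab}=\pi_{ab}+\tfrac12\epsilon_{abc}\nabla^0_c(\bar q_{bb}-\bar q_{aa}),
\]
with $a,b,c$ distinct in the second formula. Substitute these into \eqref{eq:A}. When differences are replaced by derivatives and averages are dropped, the terms containing $q$ become
\[
\sum_{b,c}\epsilon_{abc}\partial_cq_{ab}\quad\text{in }A_a^a,\qquad
\epsilon_{abc}\big[\tfrac12\partial_c(q_{bb}+q_{cc}-q_{aa})+\partial_aq_{ac}\big]\quad\text{in }A_a^b .
\]
These are the components of \eqref{eq:omega}. Thus \eqref{eq:A} is a finite-difference form of $A=\omega+\pi$, the linearized Ashtekar-Barbero connection. Up to the sign convention for the extrinsic curvature, $\ve\pi$ is $\gamma_0L$ times that curvature.

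The TT modes have the action $(64\pi G)^{-1}\int[(\partial_t\delta g)^2-(\nabla\delta g)^2]$. Their vacuum covariance is $16\pi G\hbar\,\Lambda(k)/|k|$, where
\begin{equation}
\Lambda_{ab,cd}=\tfrac12(P_{ac}P_{bd}+P_{ad}P_{bc}-P_{ab}P_{cd}),\qquad P_{ab}=\delta_{ab}-\hat k_a\hat k_b .
\end{equation}
Since $\ve q=-\delta g/2$ for these modes, the covariance of $q$ in lattice units is $\Lambda/(2\gamma_0|k|)$.

We Fourier transform $q_{aa}$ at the midpoints of the links and the other components at the nodes. Fix a smooth radial function $0\le\beta\le1$, equal to $1$ for $|k|\le2$ and to $0$ for $|k|\ge3$. Define
\begin{equation}\label{eq:psi0}
\psi_0\propto\exp\Big(i\Theta-\tfrac14\,q\cdot Q^{-1}q\Big),\qquad
Q(k)=\tfrac12+\beta(k)\Big(\frac1{2\gamma_0|k|}-\frac12\Big)\Lambda(k),
\end{equation}
with $Q(0)=\frac12$ and $q\cdot q=\sum_{n,a,b}q_{ab}^2$. In $\psi_0$, all TT modes with $0<|k|\le2$ are exactly in the graviton vacuum. The non-TT modes are given a covariance independent of $k$. In the variables $(q,\pi)$, the covariance is $\Sigma_0=\mathrm{diag}(Q,\frac14Q^{-1})$.

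We can also reduce the fluctuations of the constraints. Let $h_{ab}(n)$ be the holonomy around the $ab$ plaquette based at $n$, and put $\vec{\mathcal F}_{ab}=-2\Tr(\vec\tau\,h_{ab})$. The vector constraints and the Euclidean scalar constraint, in graph-preserving polynomial form, are
\begin{equation}\label{eq:constraints}
\C_a=\frac1{j_0}\sum_b\vec{\mathcal F}_{ab}\cdot\vec E_b,\qquad
\C_0=\frac1{j_0^2}\sum_{a,b}\vec{\mathcal F}_{ab}\cdot(\vec E_a\times\vec E_b).
\end{equation}
Their classical values vanish. Their first-order terms are
\[
\C_a^{(1)}=\sum_bF_{ab}^b,\qquad \C_0^{(1)}=\sum_{a,b,c}\epsilon_{abc}F_{ab}^c,\qquad F_{ab}^c=\nabla^+_aA_b^c-\nabla^+_bA_a^c .
\]
These terms are unchanged if we add products of two observables with vanishing classical values. The extrinsic-curvature term of the Lorentzian constraint has this form.

The operators $F_{ab}^c(n)$ all commute. Indeed, they are the first-order terms of the observables $\vec{\mathcal F}_{ab}\cdot\vec E_c/j_0$. Since holonomies commute, the commutator of two such observables is $\ve^2$ times an observable with a factor $\vec{\mathcal F}$ in every term. Its series therefore starts at order $\ve^3$, and the coefficient of $\ve^2$, which is $[F,F']$, vanishes. For $\lambda\ge0$ we now define the normalized states
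\begin{equation}\label{eq:states}
\psi_\lambda\propto\exp\Big[-\lambda\sum_n\sum_{\alpha=0}^3\C_\alpha^{(1)}(n)^2\Big]\psi_0,\qquad \Psi_\lambda=V\psi_\lambda\in\K_\Gamma .
\end{equation}

\begin{theorem}\label{thm:graviton}
For every $\lambda\ge0$ and $j_0\ge j_*$, the expectation values of local observables in $\Psi_\lambda$ converge as $N\to\infty$. The limit has the following properties, with constants that may depend on $\gamma_0$ and $\lambda$ but not on $j_0$ or $r$.
\begin{enumerate}
\item Peakedness: $\mean{\A_\ell}=a_0j_0[1+O(j_0^{-1})]$. Every local observable has a dispersion $O(j_0^{-1/2})$, and $\mean{\Tr h}=2-O(j_0^{-1})$ for every fixed loop.
\item Area-area correlations: For links along the axes $a,b$ whose midpoints are separated by $r\hat r\ne0$,
\begin{equation}\label{eq:area}
\G(\A_\ell,\A_{\ell'})=\frac{a_0^2j_0}{3\pi^2\gamma_0r^2}\left[f_{ab}(\hat r)+O(r^{-1})+O(j_0^{-1})\right].
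\end{equation}
\item Constraints: For $\lambda>0$ and each positive integer $t$,
\begin{equation}\label{eq:Cn}
\|\C_\alpha^{\,t}\Psi_\lambda\|^2\le\frac{(2t-1)!!}{(4\lambda j_0)^t}+O(j_0^{-t-1}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write the linearized constraints as $\mathsf L\xi$, where $\xi=(q,\pi)$ and $[\xi,\xi^T]=i\Omega$. They commute, so $\mathsf L\Omega\mathsf L^T=0$, and there are canonical coordinates in which they depend only on the positions $x$. The exponential in \eqref{eq:states} multiplies $\psi_0(x+y/2)\bar\psi_0(x-y/2)$ by $e^{-2\lambda|\mathsf Lx|^2}e^{-\lambda|\mathsf Ly|^2/2}$. The first factor multiplies the Wigner function by a Gaussian, and the second convolves it with a Gaussian in the momenta. For $\lambda>0$ this gives
\begin{equation}\label{eq:Sigma}
\Sigma_\lambda=\Sigma_0-\Sigma_0\mathsf L^T\Big(\mathsf L\Sigma_0\mathsf L^T+\frac1{4\lambda}\Big)^{-1}\mathsf L\Sigma_0+\lambda\,\Omega\mathsf L^T\mathsf L\Omega^T .
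\end{equation}
In particular, $\mathsf L\Sigma_\lambda\mathsf L^T\le1/(4\lambda)$.

Say that a function on the Brillouin zone has order $s$ if it is smooth away from $k=0$ and its derivatives of order $t$ are $O(|k|^{s-t})$. For $s>-3$ its Fourier transform is $O(r^{-3-s})$, as one sees by splitting the integral at $|k|\sim1/r$ and integrating by parts. The matrices $Q$ and $Q^{-1}$ have orders $-1$ and $0$. The $q$ and $\pi$ blocks of $\mathsf L$ have orders $2$ and $1$. Hence $\mathsf L\Sigma_0$ has order $1$, and $\Sigma_\lambda-\Sigma_0$ has order $2$.

The entries of $\Sigma_\lambda$ on a finite lattice are therefore Riemann sums of functions bounded by $C/|k|$, with a bounded zero mode. They are uniformly bounded and converge as $N\to\infty$, and the limits are $O(r^{-2})$. The same is true in the variables $(q,p)$, since $p-\pi$ is local and linear in $q$. Theorem \ref{thm:corr} thus applies.

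Item 1 follows from \eqref{eq:exp} and \eqref{eq:npoint}, since first-order terms have zero mean. Item 3 follows from \eqref{eq:npoint} with $2t$ factors, because $\C_\alpha^{(1)}$ is a Gaussian variable with variance at most $1/(4\lambda)$.

For item 2, the term $\beta\Lambda$ in $Q$ has order $0$, and the Fourier transform of $(1-\beta)\Lambda/|k|$ on $\mathbb R^3$ decays rapidly. It follows that
\begin{equation}\label{eq:qq}
\mean{q_{ab}\,q_{cd}}=\frac1{2\gamma_0}\int_{\mathbb R^3}\frac{d^3k}{(2\pi)^3}\frac{\Lambda_{ab,cd}(k)}{|k|}e^{ik\cdot\vec r}+O(r^{-3}).
\end{equation}
The transforms of $|k|^{-1}$, $k_ak_b|k|^{-3}$ and $k_ak_bk_ck_d|k|^{-5}$ are
\[
\frac1{2\pi^2r^2},\qquad\frac{\partial_a\partial_b\ln r}{2\pi^2},\qquad\frac{\partial_a\partial_b\partial_c\partial_d(r^2\ln r)}{12\pi^2}.
\]
Relative to the first of these, factors of $\hat k$ are therefore replaced according to
\[
\hat k_a^2\to1-2\hat r_a^2,\qquad \hat k_a^4\to1-4\hat r_a^2+\tfrac83\hat r_a^4,\qquad
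\hat k_a^2\hat k_b^2\to\tfrac13(1-2\hat r_a^2-2\hat r_b^2+8\hat r_a^2\hat r_b^2)\quad(a\ne b).
\]
We have $\Lambda_{aa,aa}=\frac12(1-\hat k_a^2)^2$ and, for $a\ne b$, $\Lambda_{aa,bb}=\frac12(\hat k_a^2\hat k_b^2+\hat k_a^2+\hat k_b^2-1)$. In both cases the replacement gives $\frac43f_{ab}$, so
\[
\mean{q_{aa}q_{bb}}=\frac{f_{ab}(\hat r)}{3\pi^2\gamma_0r^2}+O(r^{-3}).
\]
The first-order term of $\A_\ell/(a_0j_0)$ is $q_{aa}$, and \eqref{eq:2point} now yields \eqref{eq:area}. For the finitely many separations at which the neighborhoods overlap, \eqref{eq:area} follows from the bound on the dispersions.
\end{proof}

Dividing \eqref{eq:area} by $\mean{\A_\ell}^2$ gives \eqref{eq:main}, in which $\gamma_0$ and $j_0$ no longer appear at leading order. The amplitude in \eqref{eq:area} grows as $j_0$, whereas that in \eqref{eq:MY} falls as $j_0^{-2}$. The graviton correlations also take both signs. For example, $f_{12}=-\frac12$ for a separation along the first axis, a value that \eqref{eq:MY} cannot reproduce. Since the first-order term of $\vec E_a\cdot\vec E_b/j_0^2$ is $2\bar q_{ab}$, Eqs.~\eqref{eq:2point} and \eqref{eq:qq} give the graviton correlations for the dihedral angles too.

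The bound \eqref{eq:Cn} is not obtained by freezing the curvature. For almost every $k$, varying $p_{ab}$ and $q_{aa}$ in \eqref{eq:A} produces all nine components of $A$. The curvatures $F$ then span six independent variables, of which the constraints fix at most four. By \eqref{eq:Sigma}, the covariance of $F$ is at least its covariance in $\psi_0$ conditioned on $\C^{(1)}=0$. This lower bound is nonzero and independent of $\lambda$.

\section{Discussion}
\label{sec:discussion}

The spin-network space of a cubic graph contains an isometric copy of the Fock space of linearized gravity, on which local observables reduce to their linearizations with errors independent of the volume. The image of the graviton vacuum is a pure state that satisfies the Gauss constraint exactly and is peaked on flat space. Its $1/d^2$ correlations persist at arbitrarily large distances, at fixed spin, with the amplitude and tensor structure of perturbative gravity. Correlated states can also suppress all powers of the constraints at leading order in $1/j_0$, which answers the question raised in \cite{MY} at that order for the operators \eqref{eq:constraints}.

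These results are kinematical and concern a fixed graph. We have not averaged over diffeomorphisms, treated graph-changing constraints or shown that the states are stable under a dynamics. The bound \eqref{eq:Cn} holds at fixed $\lambda$ as $j_0$ grows, and does not give exact solutions of the constraints. The correlations \eqref{eq:main} refer to TT gauge, as specified by the choice \eqref{eq:psi0}. The threshold $j_*$ and the constants in the estimates have not been evaluated numerically.

Theorem \ref{thm:V} holds to all orders in $j_0^{-1/2}$. It thus turns any local graph-preserving Hamiltonian into a series of polynomial interactions on Fock space, with controlled local remainders. A natural next step is to use this series to study the constraints beyond linear order.

\appendix*
\section{Proof of Theorem \ref{thm:V}}

The constants $C,s$ may change from line to line. They depend only on the order $M$ and on the form and size of the factors of the observable. We write $\mathsf K=1+\sum K_a$, with the sum taken over the rotors under consideration. For spins at least $j_0/2$, we have $1-\Pi\le C(\mathsf K/j_0)^M$ for every $M$.

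\subsection{Orthonormal families}

We show that, for every $M$ and uniformly in the labels and allowed spins,
\begin{equation}\label{eq:close}
\|\phi^\eta_\nu-\tilde\phi^\eta_\nu\|+\|\iota_{\boldsymbol\nu}(j)-\tilde\iota_{\boldsymbol\nu}(j)\|\le C\ve^M .
\end{equation}
On $H_\nu$ with $\nu\le D$, a product of $M$ factors $q$ or $\partial_q$ gives a norm $O(D^{M/2})=O(\ve^{-M/4})$. Hence
\[
\|H_\nu-\tilde H_\nu\|\le C\|(\sqrt\ve\,q)^MH_\nu\|=O(\ve^{M/4}).
\]
By Poisson summation, the scalar product of two functions \eqref{eq:phi} differs from $\int\tilde H_\nu\tilde H_{\nu'}$ by at most
\[
C\ve^M\|\partial^M(\tilde H_\nu\tilde H_{\nu'})\|_{L^1}=O(\ve^{3M/4}).
\]
The scalar products of the functions \eqref{eq:iota} are exactly products of such integrals.

In the chart \eqref{eq:chart}, the components of $\vec K_a$ are combinations of $\partial_Y$, $\partial_\varphi$ and derivatives on $SU(2)$, with coefficients that are smooth in $(g,Y)$. On $\tilde\iota$, each $j_0^{-1}\partial_Y$ costs a factor $O(\ve^{3/4})$, and each $j_0^{-1}\partial_\varphi$ costs $2|\Delta|/j_0=O(\ve^{1/2})$. Therefore
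\[
\|(1-\Pi)\tilde\iota\|\le C\|(\mathsf K/j_0)^M\tilde\iota\|=O(\ve^{M/2}).
\]
Since $M$ is arbitrary and the Gram matrices have at most $(D+1)^3$ rows, they differ from the identity in norm by less than any power of $\ve$. They are thus invertible for $j_0\ge j_*$, and \eqref{eq:close} follows. We take $j_*$ large enough that $j_0^{3/4}<j_0/4$ and that \eqref{eq:iota} is supported in the chart.

\subsection{Isometry and locality}

The spin windows for different offsets are disjoint, so the spins in \eqref{eq:V} determine $\eta$ and $m$. In a scalar product of two vectors \eqref{eq:V}, the orthonormality of the intertwiners removes their dependence on the spins. The sum over each spin then gives a Kronecker delta for $m_\ell$ and $\bar\nu_\ell$. Since $(m,\bar\nu)$ determines $\nu$, the $V_\eta$ are isometries with orthogonal ranges, and $V$ is an isometry. All choices were made independently of position, so $V$ commutes with translations.

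Decompose $O=\sum_\delta O_\delta$, where $O_\delta$ changes the parities of the spins by $\delta$. By gauge invariance, each factor of $O$ changes the parities along a cycle in its box. Such a cycle is a sum of plaquette boundaries, so $\delta\in Z$. Hence
\begin{equation}\label{eq:average}
V^\dagger OV=\frac1{|Z|}\sum_{\eta\in Z}\sum_\delta V_{\eta+\delta}^\dagger O_\delta V_\eta .
\end{equation}

Call the nodes of $X$ and the links touching $X$ \emph{inner}. The operator $O$ changes only the intertwiners in $X$ and the spins of links with both ends in $X$. Its matrix elements depend only on inner data. In $\langle\nu'|V_{\eta+\delta}^\dagger O_\delta V_\eta|\nu\rangle$ we can therefore contract all other nodes and links as above. The result is a product of Kronecker deltas for their labels $(m,\bar\nu)$, times a function of the inner labels and parities.

The deltas force $\nu_n=\nu_n'$ for all cells at distance at least $2$ from $X$. Once this holds, the deltas of links and nodes based at distance at least $3$ are automatically satisfied, because an offset depends only on cells within distance $1$. All remaining factors depend only on the cells in $X^+$. Thus each term of \eqref{eq:average} acts only on $X^+$.

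If $X^+$ and $X'^+$ are disjoint, the same contraction for $OO'$ gives the product of the two local factors. Finally, a uniform element of $Z$ is the boundary of a set of plaquettes chosen by independent fair coins. The inner parities of $X$ involve only plaquettes inside $X^+$. Their distribution is therefore independent of $N$ for large $N$, and they are independent of the inner parities of $X'$. This proves item 1.

\subsection{Large-spin expansion}

In this subsection $j_0$ is large compared with the degree of $O$. We use the rotor representation at the nodes of $X$, extending operators by zero outside the range of $\Pi$. Individual holonomies and fluxes are not gauge invariant, so we allow functions $\psi(g,q)$ of $g\in SU(2)^X$ and the inner oscillators. Put $|\psi|_s=\|(1+\Nn-\nabla_g^2)^s\psi\|$, where $\Nn$ is the inner occupation number, and define
\begin{equation}\label{eq:I}
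I_\eta\psi=\psi(g,q)\prod_{\text{inner }q}\chi(\sqrt\ve\,q)\prod_{\text{inner }\ell}\ve^{1/2}\prod_{n\in X}\ve^{-3/2}\rho(Y_n)^{-1/2}e^{2i\Delta_n\cdot\varphi_n}.
\end{equation}
Here $q_{aa}=\ve(j_\ell-j_0)$ with $2j_\ell\equiv\eta_\ell$, and $q_{ab}=Y_{ab}/\ve$. This function is single valued if $\psi$ acquires the sign $(-1)^{2\sum_a\Delta_{n,a}}$ under $g_n\to-g_n$. We assume this condition, which the operations below preserve. The squared norm of $I_\eta\psi$ is a Riemann sum. It is bounded by $C|\psi|_s^2$ and tends to $\|\psi\|^2$ as $\ve\to0$.

We claim that there are differential operators $O_\delta^{(t)}$, independent of $\eta$ and $j_0$, such that
\begin{equation}\label{eq:claim}
\Big\|O_\delta I_\eta\psi-I_{\eta+\delta}\sum_{t<M}\ve^tO_\delta^{(t)}\psi\Big\|\le C\ve^M|\psi|_s .
\end{equation}

\emph{Step 1.} Let $B$ be a component of a holonomy or of $\vec J/j_0$. By \eqref{eq:flux}, \eqref{eq:hol} and \eqref{eq:rotor}, it is a finite sum of products of a spin shift, a smooth function of $j/j_0$ and $\ve^2$, and two factors \eqref{eq:rotor} divided by $\sqrt{j_0}$. Let $B_M$ be obtained by expanding both square roots in $\ad/j_0$ through order $M-1$.

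The Taylor remainder of $\sqrt{1+x}$ is at most $C|x|^M$ for all $x\ge-1$. The two parts of $u$ are bounded, and $\ad$ multiplies them by numbers of size at most $K+1$. Hence, on vectors $\Phi$ with spins in $[j_0/2,2j_0]$,
\begin{equation}\label{eq:step1}
\|(B-B_M)\Phi\|\le C\|(\mathsf K/j_0)^M\Phi\| .
\end{equation}
Outside the range of $\Pi$ the same bound holds, because there $B=0$ and $\mathsf K\ge j_0$. It also holds for $B=\Pi$ with $B_M=1$. From $[\vec K,u]=-\frac12\vec\sigma u$ we obtain
\begin{equation}\label{eq:ad}
\ad(u)=-(\vec\sigma u)\cdot\vec K+\tfrac34u,\qquad \ad(u^\dagger)=(u^\dagger\vec\sigma)\cdot\vec K+\tfrac34u^\dagger .
\end{equation}
Thus, apart from the spin shift, $B_M$ is a polynomial in $\vec K/j_0$ with smooth coefficients.

\emph{Step 2.} On a function \eqref{eq:I}, the ingredients of $B_M$ act on $\psi$ as follows:
\begin{gather*}
j/j_0=1+\ve q_{aa},\qquad Y_{ab}=\ve q_{ab},\qquad (j\to j\pm\tfrac12)=e^{\mp i\ve p_{aa}/2},\\
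j_0^{-1}\partial_{\varphi_a}=2i\ve\nabla^-_aq_{aa},\qquad
j_0^{-1}\partial_Y=\ve\partial_q-\tfrac12\ve^2\partial_Y\ln\rho,\qquad
j_0^{-1}\partial_g=\ve^2\partial_g .
\end{gather*}
The phases $e^{\pm i\varphi}$ in $u$ and $u^\dagger$ adjust $e^{2i\Delta\cdot\varphi}$ to the shifted spins. Terms in which a derivative or a shift acts on a cutoff are supported where some $|q|\ge1/(4\sqrt\ve)$. They are bounded by $C\ve^M|\psi|_s$ for large $s$.

Each $\vec K/j_0$ carries a factor $\ve$, so the right side of \eqref{eq:step1} is at most $C\ve^M|\psi|_s$ for $\Phi=I_\eta\psi$. Now expand the smooth coefficients and the shift by Taylor's theorem. The remainders are $\ve^M$ times polynomially bounded functions multiplying derivatives of $\psi$, possibly at shifted arguments, and obey the same bound. This proves \eqref{eq:claim} for $B$. The parameter $\ve$ enters only through $\ve q$, $\ve p$ and $\ve^2$, so $B^{(t)}$ has degree at most $t$ and parity $(-1)^t$ in $(q,p)$.

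\emph{Step 3.} The operators $B$ are uniformly bounded on spins in $[j_0/2,2j_0]$, where all remainders lie. Iterating Step 2 therefore proves \eqref{eq:claim} for polynomials, with the series of a product equal to the product of the series.

The coefficients in \eqref{eq:claim} are unique, since $\|I_\eta\psi\|\to\|\psi\|$. Gauge transformations act by left translations of $g$. For gauge-invariant $O$, the coefficients thus preserve the functions independent of $g$, and act on them as polynomials in $(q,p)$. In particular, $O^{(0)}$ is a number.

\emph{Step 4.} For $f(\mathcal P)$ we use a Taylor expansion, as in \cite{GT}. Let $f_M$ be the Taylor polynomial of $f$ of degree $M-1$ at $\mathcal P^{(0)}$. For the spins considered, $f(\mathcal P)$ is uniformly bounded, and the spectral theorem gives
\[
\|(f(\mathcal P)-f_M(\mathcal P))\Pi\Phi\|\le C\|(\mathcal P-\mathcal P^{(0)})^M\Pi\Phi\| .
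\]
For $\Phi=I_\eta\psi$, the right side is at most $C\ve^M|\psi|_s$ by Step 3. The same iteration then proves \eqref{eq:claim} for all local observables and all $\psi$ independent of $g$.

\subsection{Uniformity in the size of the graph}

We prove \eqref{eq:exp}, with $O^{(t)}=\sum_\delta O_\delta^{(t)}$. The operator $O$ shifts spins by bounded amounts, and its blocks are bounded by a polynomial in the inner $j_\ell/j_0$. In $V\ket\nu$, these ratios are at most $2+m_\ell\le C(1+\Nn_{X^+})^6$. It follows that
\begin{equation}\label{eq:crude}
\|OV\psi\|\le C\|(1+\Nn_{X^+})^s\psi\| ,
\end{equation}
and the polynomials $O^{(t)}$ satisfy a bound of the same form. This gives \eqref{eq:exp} for $j_0$ in any bounded range, so we may assume that $j_0$ is large and $D\ge2M$.

Split $\psi$ into its parts with $\Nn_{X^+}>D/2$ and $\Nn_{X^+}\le D/2$. On the first part, $1\le C\ve^M\Nn_{X^+}^{2M}$, and \eqref{eq:exp} follows from \eqref{eq:crude}.

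On the second part, all cells of $X^+$ are regular, and they remain so after $O_\delta^{(t)}$ is applied with $t<M$. The inner offsets then vanish. Write $\psi=\sum_v\psi_v\otimes\ket v$, where $v$ lists the occupation numbers of all oscillators that are not inner. Then
\[
V_\eta(\psi_v\otimes\ket v)=U_{\eta,v}V^X_\eta\psi_v .
\]
Here $V^X_\eta$ is \eqref{eq:V} restricted to the inner links and nodes, and $U_{\eta,v}$ is the isometry that attaches all other factors. It depends on inner data only through the spins of links with exactly one end in $X$, which $O$ does not change. Thus $U_{\eta,v}$ intertwines the actions of $O_\delta$, and $U_{\eta+\delta,v}=U_{\eta,v}$. Its ranges are orthogonal for different $v$.

By \eqref{eq:close}, the maps $V_\eta^X$ and $I_\eta$ differ by less than any power of $\ve$ on each basis vector with occupation numbers at most $D$. The number of these vectors is polynomial in $D$, so the same is true in operator norm on their span. We may therefore replace $I$ by $V^X$ in \eqref{eq:claim} for $\psi_v$.

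For fixed $\delta$, the resulting error vectors are orthogonal for different $v$ and for different $\eta$. Their squared norms add, and the factor $|Z|^{-1}$ cancels the sum over $\eta$. The total is at most
\[
C\ve^{2M}\sum_v|\psi_v|_s^2\le C\ve^{2M}\|(1+\Nn_{X^+})^s\psi\|^2 .
\]
Summing over the finitely many $\delta$ proves item 2. No constant has depended on $N$ or on the positions of the boxes.

\subsection{First-order terms}

Derivatives with respect to $g$ and changes of operator ordering first appear at order $\ve^2$. We may thus set $g=1$ and treat all factors as commuting.

The operator $K_a^c$ is $-i$ times the derivative along $u_a\to e^{\vartheta\tau_c}u_a$. At $Y=0$, a variation of the coordinates \eqref{eq:chart}, with $\delta g=\vec\varpi\cdot\vec\tau$, rotates the rotor $u_b$ by the vector
\[
\vec\vartheta_b=\vec\varpi+\hat b\times\delta Y\hat b-2\,\delta\varphi_b\,\hat b .
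\]
For distinct $a,b,c$, the components along $\hat c$ are
\[
\vartheta_a^c=\varpi^c+\epsilon_{abc}\delta Y_{ab},\qquad
\vartheta_b^c=\varpi^c-\epsilon_{abc}\delta Y_{ab},\qquad
\vartheta_c^c=\varpi^c-2\delta\varphi_c .
\]
Setting $\vartheta_a^c=1$ and the others to zero gives $\delta Y_{ab}=\epsilon_{abc}/2$ and $\delta\varphi_c=1/4$. Setting only $\vartheta_c^c=1$ gives $\delta\varphi_c=-1/2$. With the rules of Step 2, these are the two formulas in \eqref{eq:kappa}.

By \eqref{eq:rotor} and \eqref{eq:ad},
\[
z\simeq\sqrt S\,\big(1-\tfrac\ve4\vec\sigma\cdot\vec\kappa\big)u,\qquad
w\simeq\sqrt S\,u^\dagger\big(1+\tfrac\ve4\vec\sigma\cdot\vec\kappa\big),
\]
and the annihilation operators are the conjugate expressions. Substitution in \eqref{eq:flux} gives $\vec J^{\,\rm in}\simeq\frac12(S\hat e+\vec K)$ and $\vec J^{\,\rm out}\simeq\frac12(-S\hat e+\vec K)$. Thus $\vec E_a\simeq\frac12S\hat e_a$, which is the formula for the triad in \eqref{eq:lin}.

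In the holonomy, the component $\kappa_a^a$ turns $\sqrt S$ into $\sqrt{S\pm\Delta}$ at the two ends of the link. These factors cancel the normalization in \eqref{eq:hol} to first order. For the transverse components, let $\mathsf P_a=\zeta_a\zeta_a^\dagger$ and use
\[
(\vec\sigma\cdot\vec v)\,\mathsf P_a=2\,(\hat a\times\vec v)\cdot\vec\tau\;\mathsf P_a\qquad(\vec v\perp\hat a)
\]
together with its adjoint. With $\vec q_a=\sum_{b\ne a}q_{ab}\hat b$, we find
\[
R\simeq\big[1+\ve\,\vec\theta^{\,\rm out}(n)\cdot\vec\tau\big]\,\mathsf P_a\,e^{-i\ve p_{aa}/2}\,\big[1-\ve\,\vec\theta^{\,\rm in}(n+\hat a)\cdot\vec\tau\big],
\qquad \vec\theta^{\,\rm out/in}=\hat a\times\big(\vec q_a\mp\tfrac12\vec\kappa_a\big).
\]
Here $-\frac i2\mathsf P_a=\tau_a\mathsf P_a$. The operation $R\mapsto\sigma_2\bar R\sigma_2$ fixes $\vec\tau$ and replaces $\mathsf P_a$ by $1-\mathsf P_a$. Adding the two terms of \eqref{eq:hol} gives $h\simeq1+\ve\vec A_a\cdot\vec\tau$ with
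\[
\vec A_a=p_{aa}\,\hat a-\hat a\times\big(\nabla^+_a\vec q_a+\mu_a\vec\kappa_a\big).
\]
Inserting \eqref{eq:kappa} gives \eqref{eq:A}. This proves item 3 and completes the proof of Theorem \ref{thm:V}.

\end{document}
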